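\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}

\begin{document}

\title[Divergent trajectories on semistable manifolds]{Dimension drop for divergent trajectories on semistable manifolds}
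\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A17; Secondary 11K55, 37C85}
\keywords{homogeneous dynamics, divergent trajectory, Hausdorff dimension, semistability}

\begin{abstract}
Guan and Shi proved that the divergent on average points of a flow on a finite volume homogeneous space form a set of less than full Hausdorff dimension. We prove that the dimension also drops on $Mx$, for every point $x$ and every semistable analytic submanifold $M$ of the group. The drop is uniform in $M$ and $x$, and the Lie group, the lattice and the flow are arbitrary. On the space of lattices semistability is necessary, which gives a dichotomy: either $Mx$ consists of divergent points for some $x$, or the dimension drops for every $x$. An example shows that there is no such dichotomy for a single $x$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a lattice in a connected Lie group $G$, and $F=\{f_t:t\in\RR\}$ is a one parameter subgroup of $G$. For $x\in G/\Gamma$, a compact set $\Omega\subset G/\Gamma$ and $T>0$, put
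\[
e(x,\Omega,T)=\frac1T\,\big|\{t\in[0,T]:f_tx\notin\Omega\}\big|.
\]
Given $0<\delta\le1$, let $\underline\D_\delta$ (resp.\ $\overline\D_\delta$) be the set of $x$ such that the lower (resp.\ upper) limit of $e(x,\Omega,T)$ as $T\to\infty$ is at least $\delta$ for every $\Omega$. Thus $\D=\underline\D_1$ is the set of \emph{divergent on average} points. It contains the set $\D'$ of \emph{divergent} points, those with $f_tx\to\infty$ as $t\to+\infty$. The following theorem settled a conjecture of Cheung \cite{C}.

\begin{theorem}[Guan--Shi \cite{GS}]\label{t-GS}
$\dim_H\D<\dim G/\Gamma$.
\end{theorem}

For a number of flows much more is known about the size of $\D$ in the whole space, see \cite{KKLM,DFSU,AGMS,So,Mi}. We ask on which submanifolds $Mx$, where $M\subset G$, the dimension drop persists. It is known to do so in the following cases, with $F$ diagonalizable.
\begin{enumerate}
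\item $M$ is an expanding subgroup in the sense of \cite{KW}. This is the closing remark of \cite{GS}, where flows with a unipotent part are left open.
\item $M$ is a curve tangent to suitable copies of $\SL_2(\RR)$ (Khalil \cite{Kh1}).
\item $M$ is an affine subspace of $\RR^n$ satisfying a Diophantine condition, and $F$ is the flow describing singular vectors (Shah--Yang \cite{SY1}).
\end{enumerate}
See \cite{Kh2,AG} for self-similar sets. On nondegenerate manifolds $\D$ has measure zero by the method of Kleinbock and Margulis \cite{KM}. For flows with abelian horospherical subgroup on the space of lattices, Solan and Wieser \cite{SW} proved that almost every point of a nondegenerate analytic curve is even Birkhoff generic; see also \cite{SY2}.

Let $S$ be the largest quotient of $G$ which is semisimple, center-free and without compact factors. A set $M\subset G$ \emph{contracts} a vector $v$ in a finite dimensional representation if $f_tgv\to0$ as $t\to+\infty$ for every $g\in M$. We call $M$ \emph{semistable} if it contracts no nonzero vector in any representation of $S$. This is the linear stability condition studied by Yang \cite{Y}. Our main result is the following, where $\dim_P$ is packing dimension.

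\begin{theorem}\label{t-main}
Let $\Gamma$ be a lattice in a connected Lie group $G$, let $F$ be a one parameter subgroup and let $0<\delta\le1$. There is $c>0$ such that for every connected semistable real analytic submanifold $M\subset G$ of positive dimension and every $x\in G/\Gamma$,
\begin{align*}
\dim_H\{g\in M:gx\in\overline\D_\delta\}&\le\dim M-c,\\
\dim_P\{g\in M:gx\in\underline\D_\delta\}&\le\dim M-c.
\end{align*}
\end{theorem}

The group $G$ is semistable, because $f_t$ has determinant one on every subrepresentation. So Theorem \ref{t-GS} is the case $M=G$, $\delta=1$. For the same reason every connected perfect subgroup containing $F$ is semistable, and so is every curve whose image in $S$ is Zariski dense. A unipotent subgroup none of whose nonzero fixed vectors is contracted by $F$ is semistable as well, whatever the unipotent part of $F$. We do not ask that $M$ expand any vector, and we put no condition on $x$.

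On the space of lattices the hypothesis is exactly the right one.

\begin{theorem}\label{t-dich}
Let $G=\SL_n(\RR)$ and $\Gamma=\SL_n(\ZZ)$, let $F$ be any one parameter subgroup, and let $M\subset G$ be a connected real analytic submanifold of positive dimension. The following are equivalent.
\begin{enumerate}
\item $M$ is semistable.
\item There is no nonzero subspace $W\subset\RR^n$ such that $M$ contracts $\bigwedge^{\dim W}W$.
\item There is no $x\in G/\Gamma$ with $Mx\subset\D'$.
\item For every $x\in G/\Gamma$ we have $\dim_P\{g\in M:gx\in\D\}<\dim M$.
\end{enumerate}
\end{theorem}

For a manifold of matrices and the flow with equal weights, (2) says that the manifold lies in no constraining pencil in the sense of \cite{ABRS}. Hence the singular matrices on any such manifold have less than full packing dimension.

In the spirit of Kleinbock's ``almost all versus no'' dichotomy \cite{K10}, one might hope that for each fixed $x$ either $Mx\subset\D$ or the dimension drops. This is false.

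\begin{theorem}\label{t-ex}
Let $f_t=\diag(e^t,1,1,e^{-t})$, and let $u(y)$ be the elementary matrix with entry $y$ in position $(2,4)$. There is $x\in\SL_4(\RR)/\SL_4(\ZZ)$ such that $\{y\in[1,2]:u(y)x\in\D\}$ has Lebesgue measure zero, while $\{y\in[1,2]:u(y)x\in\D'\}$ has Hausdorff dimension one.
\end{theorem}

In \S\ref{s-red} we deduce Theorems \ref{t-main} and \ref{t-dich} from the following large deviation estimate.

\begin{theorem}\label{t-ld}
Suppose that the real Jordan decomposition of $F$ has trivial compact part, and that one of the following holds:
\begin{itemize}
\item $G=\SL_n(\RR)$ and $\Gamma=\SL_n(\ZZ)$;
\item $G$ is simple, center-free and of real rank one, $\Gamma$ is nonuniform, and $F$ is nontrivial and diagonalizable.
\end{itemize}
For all $d\in\NN$ and $\delta>0$ there is $c>0$ with the following property. Let $\varphi$ be an analytic map from a connected open subset of $\RR^d$ to $G$, whose image contracts no nonzero vector in any representation of $G$. Then for every $y_0$ outside a countable union of proper analytic subsets there are a cube $I$ centered at $y_0$ and a compact set $\Omega$ such that
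\[
|\{y\in I:e(\varphi(y)\Gamma,\Omega,T)\ge\delta\}|\le2^{-cT}\quad\text{for all large }T.
\]
\end{theorem}

We use no height function. Instead we fix $t$ and ask which binary digits of $y$ decide whether $f_t\varphi(y)\Gamma$ is high in the cusp. We show that only the digits near boundedly many positions matter, and that these positions move linearly with $t$. The main difficulty is visible for
\[
f_t=\diag(e^t,e^{-t},1),\qquad \varphi(y)=\begin{pmatrix}1&y&y^2\\0&1&0\\0&0&1\end{pmatrix}.
\]
This curve is semistable and lies in $\SL_2(\RR)\ltimes\RR^2$. For suitable $x$, its translates stay extremely close to closed orbits of larger and larger volume. The semisimple part and the radical of such an orbit may be traversed at different speeds, and each speed contributes a position.

Several ideas come from earlier work. Our basic tool is quantitative nondivergence \cite{KM,K08}. Its repeated use to improve a Diophantine condition (\S\ref{s-levi}) is modeled on the avoidance principle of Lindenstrauss, Margulis, Mohammadi and Shah \cite{LMMS}; compare also the treatment of long intervals in \cite{SW}. The filtration by speeds (\S\ref{s-hull}) is analogous to the factorization theorem of Green and Tao \cite{GT}. The separation argument of \S\ref{s-rad} is a form of the linearization of Dani and Margulis \cite{DM}. Theorem \ref{t-ld} is proved in \S\S\ref{s-pre}--\ref{s-time}, and Theorem \ref{t-ex} in \S\ref{s-ex}.

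\section{Proofs of Theorems \ref{t-main} and \ref{t-dich}}\label{s-red}

In this section we assume Theorem \ref{t-ld}.

\begin{proof}[Proof of Theorem \ref{t-main}]
We begin as in \cite[\S2]{GS}. The image of $\Gamma$ in $S$ is a lattice, and the induced map of homogeneous spaces is proper \cite[Lemma 6.1]{BQ}. The sets $\overline\D_\delta$ and $\underline\D_\delta$ pull back under proper equivariant maps. So we may replace $G$ by $S$, and $M$ by the images of its analytic charts. These images are semistable by analytic continuation. After passing to a finite cover, $G/\Gamma$ is a product of irreducible quotients $G_i/\Gamma_i$. Deleting the compact part of $F$ moves trajectories a bounded distance and does not affect semistability.

We may discard a factor which is compact. We may also discard a factor on which $F$ is unipotent, since there no trajectory loses mass \cite{D}. If no factor remains, our sets are empty. For a remaining factor of higher rank, Margulis' arithmeticity theorem \cite{Ma} gives a lattice in the Lie algebra $\Lg_i$ preserved by $\Gamma_i$, and hence a proper equivariant map from $G_i/\Gamma_i$ to a space of lattices in $\Lg_i$. Semistability passes to images under homomorphisms and to right translates. So Theorem \ref{t-ld} applies to each of the $r$ remaining factors, and we apply it with $\delta/2r$ in place of $\delta$.

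Let $\varphi$ be a chart of $M$ and $d=\dim M$. We obtain $c'>0$, independent of $M$ and $x$, such that every parameter outside a set of packing dimension at most $d-1$ has a neighborhood $I$ with
\[
|\{y\in I:e(\varphi(y)x,\Omega,T)\ge\delta/2\}|=O(2^{-c'T})
\]
for some compact $\Omega$. Choose $C$ with $\|\mathrm{Ad}f_t\|=O(2^{Ct/2})$ for $t\geq0$. If two parameters are within $2^{-CT}$ and $T$ is large, their trajectories stay within distance one up to time $T$. Hence, after enlarging $\Omega$ and shrinking $I$, the set above is covered by $O(2^{(Cd-c')T})$ cubes of side $2^{-CT}$. Points of $\overline\D_\delta$ lie in these sets for infinitely many $T\in\NN$, and points of $\underline\D_\delta$ for all large $T$. The two bounds follow with $c=\min\{1,c'/C\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dich}]
Theorem \ref{t-main} gives (1)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is clear. If (2) fails, take a lattice $x$ meeting $W$ in a lattice of $W$; then $Mx\subset\D'$.

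The implication (2)$\Rightarrow$(1) is a form of Yang's linear stability theorem \cite{Y}. We recall a derivation. Each $g\in G$ filters every representation by the growth rate of $f_tgv$. The degree $\deg_gW$ of a subspace for this filtration is the growth rate of $f_tg$ on $\bigwedge^{\dim W}W$. For $W\subset\RR^n$, the condition $\deg_gW<0$ is the vanishing of some functions of $g$ from a fixed finite dimensional space $\mathcal E$ of analytic functions on $M$. Choose $g_1,g_2,\ldots\in M$ such that no nonzero function in $\mathcal E$ vanishes at $\dim\mathcal E$ of them. By (2) there is $C$ such that
\[
\textstyle\sum_{i\le r}\deg_{g_i}W\ge-C\dim W\quad\text{for all }W\subset\RR^n\text{ and all }r.
\]
Tensor products of semistable multifiltered spaces are semistable \cite[\S4]{FW}, so extreme slopes add under tensor products. Hence the same bound holds in the $p$-th tensor power of $\RR^n$, with $pC$ in place of $C$. A line contracted by $M$ would violate it for large $r$. Since every representation embeds in a sum of tensor powers, (1) follows.
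\end{proof}

\section{Preliminary on regular scales}\label{s-pre}

Until the end of \S\ref{s-time} we assume that Theorem \ref{t-ld} is false, and logarithms are to base $2$. Let $\Lg$ be the Lie algebra of $G$. Write $f_t=a_tu_t$ for the Jordan decomposition. In a representation, $\pi_\chi$ is the projection onto the subspace where $a_t$ acts by $2^{\chi t}$, and $\pi_+=\sum_{\chi>0}\pi_\chi$. We write $\|P\|_B=\sup_B|P|$.

\subsection{The limiting object}
For each $i\in\NN$ there are $\varphi$ and $y_0$ for which the conclusion fails with $c=1/i$. We may take $y_0$ to satisfy the following generic conditions.

(a) Let $\mathcal E_p$ be the space of polynomials of degree at most $p$ in the matrix entries of $\varphi$ and of its first derivatives. For every $p$, the jets at $y_0$ of order less than $\dim\mathcal E_p$ separate $\mathcal E_p$. This is generic, since the generic rank of the jet map increases strictly with the order until the map is injective.

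(b) Suppose $G=\SL_n(\RR)$. For $V=\bigwedge\RR^n$ and $V=\bigwedge\Lg$, put $V'=\{v\in V:\pi_+\varphi v\equiv0\}$. Then $\pi_0\varphi(y_0)$ is injective on $V'$. This is generic: if injectivity failed everywhere, $\varphi$ would contract the top exterior power of $V'$.

(c) In the rank one case, let $\lambda$ be the largest exponent for which some $\pi_\lambda(\partial_j\varphi\,\varphi^{-1})$ is not identically zero. One of these functions is nonzero at $y_0$. Note that $\lambda$ exists and is positive. Otherwise $\varphi$ would contract $\varphi(y_0)^{-1}\Lg^-$, where $\Lg^-$ is the contracted subalgebra.

Choose a cube around $y_0$ on which (b) and (c) hold. By (a) and Taylor's formula we can take it so small that the following is true for $p\le i$ and every cube $B$ in its $i$-fold dilate: after rescaling $B$ to the unit cube, each $P\in\mathcal E_p$ is within $\|P\|_B/i$, in the $C^1$ norm, of a polynomial of degree less than $\dim\mathcal E_p$. Rescale the chosen cube to $I=[0,1]^d$.

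Next take an integer $J_0\ge i$ so large that $\varphi^{\pm1}$ and $\partial_j\varphi$ are bounded by $2^{J_0}$ on $I$, and that in case (b)
\begin{equation}\label{e-ss}
\begin{aligned}
\|\pi_+\varphi v\|_I&\ge2^{-J_0}\dist(v,V')&&(v\in V),\\
\|\pi_0\varphi(y)v\|&\ge2^{-J_0}\|v\|&&(v\in V',\ y\in I).
\end{aligned}
\end{equation}
In rank one we also let $2^{J_0}$ exceed the constants of \S\ref{ss-rk1} that depend on $\varphi|_I$. Let $\Omega$ be the set of lattices with no nonzero vector shorter than $2^{-J_0^2}$; in rank one use the cusp vectors of \S\ref{ss-rk1} instead. Finally choose $T\ge4^{J_0}$ such that
\[
E=\{y\in I:e(\varphi(y)\Gamma,\Omega,T)\ge\delta\}
\]
has measure at least $2^{-T/i}$. Let $\nu$ be normalized Lebesgue measure on $E$.

We now take the ultraproduct over $i$ and keep the same letters; see \cite{Go} for the language. Thus $J_0$ and $T$ are infinite, and $|E|=2^{-o(T)}$. Constants in $O(\cdot)$ are standard, but may depend on the point and the vectors under discussion. We write $A\succ B$, or $B\prec A$, if $A/B$ is positive and infinite. ``Almost every'' refers to Loeb measure, so countable unions of null sets are null. Besides overspill we use the following remark.
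\begin{itemize}
\item[($*$)] If $(A_j)$ is an internal decreasing sequence and $A_j$ is null for every infinite $j$, then the union of the $A_j$ with $j$ infinite is null.
\end{itemize}
Indeed, the measure of $A_j$ tends to zero along standard $j$.

To reach a contradiction it suffices, by Fubini's theorem, to prove that
\begin{equation}\label{e-goal}
f_t\varphi(x)\Gamma\in\Omega\quad\text{for $\nu$-almost every }x,\text{ for almost every }t\in[0,T].
\end{equation}

\subsection{Tame functions}
A scalar or vector valued function is \emph{tame} if its components lie in $\mathcal E_p$ for a standard $p$. There are standard $C,\alpha>0$, depending only on $p$ and the number of components, such that for every cube $B$ in a standard dilate of $I$:
\begin{itemize}
\item[(T1)] $|\{y\in B:|P(y)|\le\epsilon\|P\|_B\}|\le C\epsilon^\alpha|B|$ if $P\neq0$;
\item[(T2)] $\|P\|_B\le C\|P\|_{B'}$ if $B'\subset B$ has half the side of $B$;
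\item[(T3)] $\|\nabla P\|_B\le C\|P\|_B/\mathrm{side}(B)$.
\end{itemize}
Properties (T2) and (T3) are inherited from polynomials. By (T3), $|P|\ge\|P\|_B/2$ on a subcube of fixed relative size. Iterating this in the other subcubes, and using (T2), gives (T1).

A family $N=(N_y)$ of Euclidean norms on a lattice of standard rank is \emph{tame} if its Gram matrix is tame. Let $\lambda_1(N_y)$ be the first minimum and $N_y(W)$ the covolume of a rational subspace $W$. Put
\[
\rho(N,B)=\min_{W\neq0}\|N(W)\|_B^{1/\dim W}.
\]
By Minkowski's theorem, $\lambda_1(N_y)=O(\rho(N,B))$ on $B$. In view of (T1), quantitative nondivergence in the form \cite[Theorem 2.2]{K08} gives standard $C,\alpha>0$ with
\begin{equation}\label{e-km}
|\{y\in B:\lambda_1(N_y)<\epsilon\,\rho(N,B)\}|\le C\epsilon^\alpha|B|.
\end{equation}
The same holds for families whose Gram matrix is a polynomial of standard degree in a real variable.

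\subsection{Regular scales}
Let $B_k(x)$ be the dyadic cube of generation $k$ (side $2^{-k}$) containing $x$. We round $k$ down and put $B_k(x)=I$ for $k\le0$. Let $\Delta_k(x)=\nu(B_k(x))/|B_k(x)|$. An integer $\kappa\ge0$ is a \emph{regular scale} if for $\nu$-almost every $x$
\[
\Delta_{\kappa+D}(x)\le2^{o(D)}\Delta_{\kappa-D}(x)\quad\text{for all infinite }D.
\]

\begin{lemma}\label{l-reg}
All scales outside an internal set of cardinality $o(T)$ are regular.
\end{lemma}

\begin{proof}
Let $h_k=\log^+(\Delta_{k+1}/\Delta_k)$. Pinsker's inequality and the chain rule for relative entropy give $\sum_k\int h_k^2\,d\nu=O(\log(1/|E|))=o(T)$. Let $H_\kappa=\sup_{D\geq1}D^{-1}\sum_{|k-\kappa|\le D}h_k$. By the Hardy--Littlewood inequality in $\ell^2$, we have $\sum_\kappa\int H_\kappa^2\,d\nu=o(T)$. So outside an internal set of $o(T)$ scales, $\int H_\kappa^2\,d\nu$ is infinitesimal. Such a scale is regular.
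\end{proof}

An internal family $(E_D)$ is \emph{sparse at $\kappa$} if there are standard $C,\beta>0$ such that $E_D$ is a union of cubes of generation at most $\kappa+CD$, and has relative measure at most $2^{-\beta D}$ in each cube of generation $\kappa-CD$.

\begin{lemma}\label{l-avoid}
If $(E_D)$ is sparse at a regular scale, then $\nu$-almost every $x$ lies in no $E_D$ with $D$ infinite.
\end{lemma}

\begin{proof}
The part of $E_D$ where $\Delta_{\kappa+CD}\le2^{\beta D/2}\Delta_{\kappa-CD}$ has $\nu$-measure at most $2^{-\beta D/2}$. Sum over $D\ge D_0$, with $D_0$ standard and large.
\end{proof}

We always apply this lemma to countably many families, one for each choice of some standard integer or rational parameters. The parameters may then depend on $x$.

\begin{lemma}\label{l-R}
Let $\kappa$ be regular, and let $(N^D)$ be an internal sequence of tame families of norms, with the same $p$. For $\nu$-almost every $x$, all infinite $D$ and all standard $C$,
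\[
\rho(N^D,B_{\kappa-CD}(x))\le2^{o(D)}\rho(N^D,B_{\kappa+CD}(x)).
\]
\end{lemma}

\begin{proof}
Fix standard $C$ and $\epsilon>0$. If the left side exceeds $2^{\epsilon D}\rho(N^D,B_{\kappa+CD}(x))$, then $\lambda_1(N^D)=O(2^{-\epsilon D})\rho(N^D,B_{\kappa-CD}(x))$ throughout $B_{\kappa+CD}(x)$. By \eqref{e-km} these cubes form a sparse family.
\end{proof}

\subsection{The rank one case}\label{ss-rk1}
Let $l=\dim\Lg^-$. By \cite{GR} there is a discrete $\Gamma$-invariant set of \emph{cusp vectors} in $\bigwedge^l\Lg$, lying on $G$-translates of the line $\bigwedge^l\Lg^-$, with two properties. First, $g\Gamma\to\infty$ if and only if $\min_v\|gv\|\to0$. Second, for each $g$ at most one pair $\pm v$ has $\|gv\|<1$.

Let $\chi>0$ be the top exponent in $\bigwedge^l\Lg$. There are $s_0$ and $C_0$, depending on $\varphi|_I$, such that for $s\ge s_0$, every cube $B$ of generation $\lambda s$, every $y\in B$ and every cusp vector $v$,
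\begin{equation}\label{e-rk1}
C_0^{-1}\|a_s\varphi v\|_B\le\|a_s\varphi(y)v\|\le C_0\|\pi_\chi a_s\varphi v\|_B .
\end{equation}
The first inequality holds because $a_s\varphi(B)$ has bounded diameter. For the second, by (c), a rescaled coordinate segment in $a_s\varphi(B)\varphi(y)^{-1}a_{-s}$ converges to a piece of a nontrivial one parameter subgroup of the expanded horospherical group. By the Bruhat decomposition, $\bigwedge^l\Lg^-$ is the only translate of that line killed by $\pi_\chi$, and the subgroup moves it. Compactness of the set of translates gives \eqref{e-rk1}. We have chosen $J_0$ so that $s_0,C_0\le2^{J_0}$, and $\|a_s\varphi v\|\ge2^{-J_0}$ on $I$ for all cusp vectors and $s\in[s_0,s_0+1]$.

Let $t>s_0+1$ be such that $\lfloor\lambda t\rfloor$ is regular; this holds for almost every $t$. Suppose that $\|a_t\varphi(x)v\|<2^{-J_0^2}$. Then there is an integer $D\succ J_0$ such that $s=t-D\geq s_0$ and $\|a_s\varphi(x)v\|=2^{-3J_0+O(1)}$. By \eqref{e-rk1}, the cube $B=B_{\lambda s}(x)$ determines $\pm v$, and $P=\pi_\chi a_s\varphi v$ has $\|P\|_B\ge2^{-O(J_0)}$. On the other hand $|P(x)|\le2^{-\chi D}$. By (T1) and (T3), the cubes $B_{\lambda t}(x)$ so obtained form a family sparse at $\lfloor\lambda t\rfloor$. Lemma \ref{l-avoid} gives \eqref{e-goal}.

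\section{Global subspaces}\label{s-hull}

From now on $G=\SL_n(\RR)$. We first shrink $I$. Take an infinitesimal $\eta>0$ with $\sqrt T+\log(1/|E|)=o(\eta T)$. Among the dyadic cubes of generation at least $\sqrt T$, choose $B$ maximizing $\nu(B)/|B|^{1-\eta}$. Comparison with a cube of generation $\lceil\sqrt T\rceil$ with $\nu(B)\geq|B|$ shows that the maximizer has generation $o(T)$ and $|E\cap B|\ge|E||B|$. Replace $I$ by $B$, rescaled to the unit cube, and $E$ by $E\cap B$. Then still $|E|=2^{-o(T)}$, and now $\Delta_k\le2^{d\eta k}$. So \emph{the scale $0$ is regular}. By (T1), (T3) and Lemma \ref{l-avoid}, each tame function satisfies
\begin{equation}\label{e-typ}
|P(y)|\ge2^{-J_0}\|P\|_I
\end{equation}
almost everywhere, both for Lebesgue measure and for $\nu$. Typical points are assumed to satisfy \eqref{e-typ} for the countably many tame functions that we shall name. The letter $x$ always denotes a $\nu$-typical point.

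In \S\S\ref{s-hull}--\ref{s-rad} the time $t\in[0,T]$ is fixed and $\psi=f_t\varphi$. A \emph{representation} is one obtained from $\RR^n$ or $\Lg$ by a standard number of exterior powers, with its natural integer lattice. Put
\[
\|v\|_y=\|\psi(y)v\|,\qquad\|v\|_B=\sup_{y\in B}\|v\|_y,\qquad Z=(\varphi^{-1}\partial_j\varphi)_{j\le d},
\]
so that $\nabla(\psi v)=\psi Zv$. Norms of expressions involving $Z$ are Euclidean norms of $d$-tuples. A rational subspace $W$ is identified with a primitive integer vector in its top exterior power, so $\|W\|_y$ is its covolume.

Let $J\ge J_0$. An integer vector or rational subspace is \emph{$J$-small on $B$} if $\|\cdot\|_B\le2^{O(J)}$. It is \emph{$J$-global} if it is $J$-small on $I$. For a rational subspace $\Lh\subset\Lg$ put
\[
\kappa(\Lh)=\big\lceil\log^+(\|Z\wedge\Lh\|_I/\|\Lh\|_I)\big\rceil .
\]
At typical points $\log^+\dist_y(Z,\Lh)=\kappa(\Lh)+O(J_0)$. Thus $\kappa(\Lh)$ measures the speed of $\psi$ transverse to $\Lh$.

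Consider the successive minima of the norm $\|h\|_I+\|Z\wedge h\|_I$ on $\bigwedge\Lg$. Take their logarithms $L$ with $J_0\prec L\prec T$, and keep one from each class modulo standard factors. Together with $J_0$ and $T$ these are the \emph{critical levels} $J_0\prec J_1\prec\dots\prec J_r=T$.

\begin{prop}\label{p-fixed}
Suppose that
\begin{itemize}
\item[(A1)] $\|w\|_I\ge2^{-O(J_0)}$ for every nonzero integer vector $w\in\bigwedge\RR^n$;
\item[(A2)] for every critical level $J$ and every $J$-global subspace $\Lh\subset\Lg$, there is a regular scale within $O(J)$ of $\kappa(\Lh)$.
\end{itemize}
Then $\lambda_1(\psi(x)\ZZ^n)\ge2^{-O(J_0)}$ for $\nu$-almost every $x$.
\end{prop}

The proof ends in \S\ref{s-rad}. Until then we assume (A1) and (A2).

\subsection{Linear algebra}\label{ss-lin}
By (A1) and \eqref{e-km}, at a Lebesgue typical $y$ we have $\psi(y)=g\gamma$ with $\gamma\in\Gamma$ and $\|g\|\le2^{O(J_0)}$. Hence every nonzero integer vector in any representation has $\|v\|_I\geq\|v\|_y\ge2^{-O(J_0)}$. After the change of basis $\gamma$, each $J$-global subspace has a basis of integer vectors with entries $2^{O(J)}$.

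Suppose that a rational subspace $W$, independent of $y$, is in this basis the kernel of an integer matrix $L$ with entries $2^{O(J)}$. Then Cramer's rule and \eqref{e-typ} give
\begin{equation}\label{e-cramer}
W\text{ is $J$-global},\qquad\dist_y(v,W)\le2^{O(J)}\|Lv\| .
\end{equation}
So sums, intersections, annihilators and fixed spaces formed from $J$-global subspaces are $J$-global. Moreover
\[
\kappa(\Lh\cap\Lh')\le\max\{\kappa(\Lh),\kappa(\Lh')\}+O(J)
\]
for $J$-global $\Lh$ and $\Lh'$.

For $k\ge0$ we can therefore define $\Ln_J(k)$ as the smallest $J$-global subspace $\Lh\subset\Lg$ with $\kappa(\Lh)\le k+O(J)$. Put $\Ll_J=\Ln_J(0)$.

\begin{lemma}\label{l-hull}
Let $J\ge J_0$.
\begin{enumerate}
\item If $W$ is $J$-global and $\|Z|_W\|_y\le2^{k+O(J)}$ at Lebesgue typical $y$, then $\Ln_J(k)$ kills $W$.
\item $\Ll_J$ kills every $J$-global vector. It is a Lie algebra, and each $\Ln_J(k)$ is an ideal in it.
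\item If $J\prec J^+$ are consecutive critical levels and $J\le D\prec J^+$, then $\Ll_D=\Ll_J$.
\item The radical $\Lr$ of $\Ll_J$ is $J$-global and consists of nilpotent matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{e-cramer} to the annihilator of $W$ in $\Lg$. By (T3), a $J$-global vector spans a line satisfying (1) with $k=0$. So $\Ll_J$ kills it. Thus $\Ll_J$ preserves every $J$-global subspace, which gives (2).

(3) Clearly $\Ll_D\subset\Ll_J$. By the definition of the critical levels, the vector representing $\Ll_D$ is a linear combination of integer vectors $h$ with $\|h\|_I+\|Z\wedge h\|_I\le2^{O(J)}$. By \eqref{e-cramer}, each subspace $\{X:X\wedge h=0\}$ contains $\Ll_J$. Hence $X\wedge\Ll_D=0$ for all $X\in\Ll_J$.

(4) The radical is the Killing orthogonal of the derived algebra, so it is $J$-global. Take a composition series of $\mathbb C^n$ under $\Ll_J$, and let $\tau_i$ be the trace on the $i$-th factor. By Lie's theorem $\Lr$ acts on each factor by scalars. Let $y$ be Lebesgue typical, and let $Z_\Ll$ be the projection of $Z$ to $\Ll_J$, orthogonal for $\|\cdot\|_y$. Then $\|Z-Z_\Ll\|_y\le2^{O(J)}$.

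If $q$ represents a term of the series, then $\|Zq\|_y\le2^{O(J_0)}\|q\|_y$ by (T3) and \eqref{e-typ}. Hence $|\tau_i(Z_\Ll)|\le2^{O(J)}$. It follows that $|\mathrm{tr}(Z_\Ll R_1\cdots R_p)|\le2^{O(J)}$ whenever $0\le p<n$ and the $R_j$ belong to a basis of $\Lr$ of size $2^{O(J)}$. By \eqref{e-cramer}, the subspace
\[
\{X\in\Ll_J:\mathrm{tr}(XR_1\cdots R_p)=0\text{ for all }p<n,\ R_j\in\Lr\}
\]
is $J$-global and has $\kappa=O(J)$. So it equals $\Ll_J$. Thus $\mathrm{tr}R^p=0$ for $R\in\Lr$ and $1\le p\le n$.
\end{proof}

\begin{lemma}\label{l-gron}
Let $\Lh\subset\Lg$ be a rational subspace. For almost every $x$ we have $\dist_y(Z,\Lh)\le2^{\kappa(\Lh)+O(J_0)}$ on a cube $B_{O(J_0)}(x)$, and every $v$ killed by $\Lh$ satisfies
\[
\|v\|_{B_{\kappa(\Lh)+O(J_0)}(x)}\le2\|v\|_x,\qquad\|v\|_{B_{\kappa(\Lh)}(x)}\le2^{O(J_0)}\|v\|_x .
\]
\end{lemma}

\begin{proof}
By \eqref{e-typ} and (T3), $\|\Lh\|_y\ge2^{-J_0-1}\|\Lh\|_I$ on a cube $B_{O(J_0)}(x)$. This gives the first claim. Since $\|Zv\|_y=O(\dist_y(Z,\Lh)\|v\|_y)$, the others follow from Gronwall's inequality and (T2).
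\end{proof}

\subsection{Good points}
Fix a critical level $J$. Let $0=\Ln_0\subsetneq\dots\subsetneq\Ln_m=\Ll_J$ be the distinct ideals $\Ln_J(k)$, and let $\kappa_j=\kappa(\Ln_j)$. Then $\kappa_{j-1}-\kappa_j\succ J$ and $\kappa_m=O(J)$. Moreover $\Ln_J(k)=\Ln_j$ exactly when $\kappa_j\le k+O(J)$ and, if $j\ge1$, $\kappa_{j-1}-k\succ J$.

We say that $x$ is \emph{$J$-good} if the following hold.
\begin{itemize}
\item[(G$_0$)] $\lambda_1(\psi(x)\ZZ^n)\ge2^{-O(J)}$.
\item[(G$_j$)] For $1\le j\le m$: if an integer vector in a representation is $J$-small on $B_k(x)$ and $\kappa_{j-1}-k\succ J$, then it is killed by $\Ln_j$.
\end{itemize}
Thus at a good point a vector which is $J$-small on $B_k(x)$ is killed by $\Ln_J(k)$. Since $\Ll_T=0$ and $\|\psi^{-1}\|\le2^{O(T)}$, every point is $T$-good. We shall descend through the critical levels.

\begin{lemma}\label{l-zero}
Let a tame function $P_w$ be assigned internally to each integer vector $w$ of a representation, with the same $p$. For almost every $x$ satisfying \textup{(G$_0$)}, every $w$ which is $J$-small on $B=B_{\kappa_j}(x)$ satisfies $\|P_w\|_B\le2^{O(J)}|P_w(x)|$.
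\end{lemma}

\begin{proof}
Fix standard $C,C_1$. Consider the cubes $B$ of generation $\kappa_j$ for which at most $2^{C_1J}$ integer vectors have $\|w\|_B\le2^{CJ}$. By (G$_0$), our cube is one of them for a suitable $C_1$. Let $C_2$ be standard and large. By (T1) and (T3), the points of $B$ where $|P_w|<2^{-C_2J}\|P_w\|_B$ for one of these $w$ lie in a union of cubes of generation $\kappa_j+C_2J$ of relative measure at most $2^{-J}$. Apply (A2) and Lemma \ref{l-avoid}.
\end{proof}

The next lemma says that a subspace which is small near a good point is explained by one which is small everywhere.

\begin{lemma}\label{l-P}
Let $0\le j\le m$. Suppose that almost every $x$ satisfies \textup{(G$_0$)} and \textup{(G$_i$)} for all $i>j$. Let $N$ be a tame family of norms on a rational subspace of a representation, with $N_y\ge\|\cdot\|_y$. Then for almost every $x$ and all $k\le\kappa_j+O(J)$ with $\rho(N,B_k(x))\le2^{O(J)}$, we have
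\[
\rho(N,I)\le2^{o(J)}\rho(N,B_k(x)).
\]
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $j=m$ this is Lemma \ref{l-R} at the scale $0$. Let $j<m$. By (A2), Lemma \ref{l-R} and overspill, there is $k'$ with $\kappa_j-k'\succ J$ and $\rho(N,B_{k'}(x))\le2^{o(J)}\rho(N,B_k(x))$. Let $W$ attain $\rho(N,B_{k'}(x))$. Then $W$ is $J$-small on $B_{k'}(x)$. By (G$_{j+1}$) and Lemma \ref{l-gron}, it is $J$-small on $B_{\kappa_{j+1}}(x)$.

Lemma \ref{l-zero}, applied to the functions $N(w)^2$, shows that $N(W)\le2^{O(J)}N_x(W)$ on this cube. By (T3), $N(W)\le2N_x(W)$ on $B_{k''}(x)$ for some $k''=\kappa_{j+1}+O(J)$. So $\rho(N,B_{k''}(x))\le2\rho(N,B_{k'}(x))$, and the induction hypothesis applies.
\end{proof}

\section{The semisimple part}\label{s-levi}

In this section and the next, $J\prec J^+$ are consecutive critical levels and almost every point is $J^+$-good. Write $\Ll=\Ll_J$, and let $\Ll/\Lr=\bigoplus_i\Ls_i$ be the decomposition into ideals simple over $\QQ$, with projections $\pr_i$. For a nonempty set $\Sigma$ of indices, let $\Lk_\Sigma$ be the kernel of $\Ll\to\bigoplus_{i\in\Sigma}\Ls_i$.

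The preimages in $\Ll$ of all ideals of $\Ll/\Lr$ are $J$-global. Indeed, in the basis of \S\ref{ss-lin} they are found by solving linear systems and by factoring the minimal polynomial of a small generator of the centroid of $\Ll/\Lr$. Both operations preserve heights $2^{O(J)}$. By \eqref{e-typ}, the covolumes of these subspaces at $x$ are $2^{O(J)}$, from above and below. Comparing the covolume of $\Ll/\Lr$ with the product of those of the $\Ls_i$, we get two facts. Each $\pr_i$ has norm at most $2^{O(J)}$ at $x$. And there is a positive integer $q\le2^{O(J)}$ such that each $q\,\pr_i$ preserves the image of the integer lattice $\Ll_\ZZ$.

Put
\[
\sigma_i=\kappa(\Lk_{\{i\}}),\qquad\sigma_\Sigma=\min_{i\in\Sigma}\sigma_i,\qquad J_\Sigma=J+\max_{i\in\Sigma}\sigma_i-\sigma_\Sigma .
\]
Then $\kappa(\Lk_\Sigma)=\sigma_\Sigma+O(J_\Sigma)$.

For $\xi\in\Ll^*$, let $h_\xi\in\bigwedge^{\dim\Ll-1}\Lg$ be the contraction of $\Ll$ with $\xi$. It represents the hyperplane $\ker\xi$ of $\Ll$, and it is an integer vector exactly when $\xi$ is integral on $\Ll_\ZZ$. We have
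\begin{equation}\label{e-hxi}
\|h_\xi\|_y=\|\Ll\|_y\|\xi\|_y,\qquad\|Z\wedge h_\xi\|_y=\|h_\xi\|_y\,\dist_y(Z,\ker\xi).
\end{equation}
Let $\Xi_\Sigma=\{h_\xi:\xi|_{\Lk_\Sigma}=0\}$. This is a $J$-global subspace killed by $\Lk_\Sigma$. Its nonzero rational $\Ll$-submodules are the $\Xi_{\Sigma'}$ with $\Sigma'\subset\Sigma$. Put $A=2\dim\Lg$, and define tame norms on $\Xi_\Sigma$ by
\[
N^D_y(h)^2=\|h\|_y^2+4^{AD-\sigma_\Sigma}\|Z\wedge h\|_y^2 .
\]
Call $x$ \emph{$(\Sigma,D)$-resonant} if $\lambda_1(N^D_x)\le2^D$. This means that $Z(x)$ is unusually close to a rational hyperplane of small height. By \eqref{e-hxi} and Lemma \ref{l-gron}, for $D\ge J_\Sigma$ we have
\begin{align}
N^D_y(h)&\le2^{O(D)}\|h\|_y&&\text{on a cube }B_{O(J_0)}(x),\label{e-up}\\
N^D(\Xi_{\Sigma'})&\ge2^{AD-O(J)}&&\text{at typical points, for }\Sigma'\subset\Sigma.\label{e-low}
\end{align}
For \eqref{e-low}, note that $\sigma_i\succ J$ by the minimality of $\Ll$. Note also that for each component of $Z$, its distance to $\Lk_{\{i\}}$ equals its distance to some hyperplane of $\Ll$ containing $\Lk_{\{i\}}$.

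\begin{lemma}\label{l-close}
Almost every $x$ has the following property. Let $D\ge J$, let $v\ne0$ be an integer vector killed by $\Lr$, and let $\Sigma(v)=\{i:\Ls_iv\ne0\}$. Suppose that $\lambda_1(\Xi_{\{i\}},\|\cdot\|_x)\ge2^{-O(D)}$ for all $i\in\Sigma(v)$.
\begin{enumerate}
\item We have $\|v\|_x\ge2^{-O(D)}$.
\item Let $\Sigma$ consist of those $i\in\Sigma(v)$ for which $\sigma_i$ is within $O(D)$ of its maximum on $\Sigma(v)$. Suppose that $\Sigma\neq\emptyset$, that $v$ is $D$-small on $B_k(x)$, and that $\sigma_\Sigma-k\succ D$, where $k\ge0$. Then there is a nonzero integer vector $h\in\Xi_\Sigma$ with
\[
\|h\|_x\le2^{O(D)},\qquad\sigma_\Sigma-\log\|Z\wedge h\|_x\succ D .
\]
In particular $x$ is $(\Sigma,CD)$-resonant for all large standard $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a distortion $2^{O(J)}$, the lattice $\pr_i(\Ll_\ZZ)$ is dual to the integer lattice of $\Xi_{\{i\}}$. By transference, $\Ls_i$ is spanned by elements of $q\,\pr_i(\Ll_\ZZ)$ of norm $2^{O(D)}$ at $x$, for $i\in\Sigma(v)$. So the submodule $W$ generated by $v$ is spanned by integer vectors of norm at most $2^{O(D)}\|v\|_x$. The vector representing $W$ is killed by $\Ll$. By Lemma \ref{l-gron} and (T2),
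\[
2^{-O(J_0)}\le\|W\|_I\le2^{O(J)}\|W\|_x\le(2^{O(D)}\|v\|_x)^{\dim W}.
\]

(2) Let $\pr=\sum_{i\in\Sigma}\pr_i$. The vectors $q\,\pr(X)v$ with $X\in\Ll_\ZZ$ form a nonzero lattice of integer vectors, to which (1) applies. By Minkowski's theorem, its dual contains a nonzero $\theta$ of norm $2^{O(D)}$. Put $\xi(X)=\theta(q\,\pr(X)v)$. Then $\xi$ is nonzero and integral, vanishes on $\Lk_\Sigma$, and has norm $2^{O(D)}$. With $Z_\Ll$ the orthogonal projection of $Z(x)$ to $\Ll$,
\[
\pr(Z_\Ll)v=Zv-(Z-Z_\Ll)v-\sum_{i\in\Sigma(v)\smallsetminus\Sigma}\pr_i(Z_\Ll)v .
\]
The terms on the right have norms at most $2^{k+O(D)}$, $2^{O(D)}$ and $2^{\sigma_i+O(D)}$, the first by (T3). Hence $\sigma_\Sigma-\log|\xi(Z_\Ll)|\succ D$. Take $h=h_\xi$ and use \eqref{e-hxi}.
\end{proof}

\begin{lemma}\label{l-chain}
Suppose $J_\Sigma\prec J^+$. There is a standard $\epsilon>0$ such that, for almost every $x$, every power of two $D\le\epsilon J^+$ for which $x$ is $(\Sigma,D)$-resonant is $O(J_\Sigma)$.
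\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\Sigma$. First let $J_\Sigma\prec D\prec J^+$. We claim that
\begin{equation}\label{e-top}
\rho(N^D,I)\ge2^{3D/2}.
\end{equation}
A subspace violating this is $D$-global. It is invariant under $\Ll_D=\Ll$ by Lemma \ref{l-hull}, which contradicts \eqref{e-low}. By overspill there is a standard $\epsilon>0$ such that \eqref{e-top} holds for $J_\Sigma\prec D\le\epsilon J^+$.

Let $D\le\epsilon J^+$ be the largest power of two for which $x$ is resonant, and suppose that $D\succ J_\Sigma$. Take a nonzero integer vector $h\in\Xi_\Sigma$ with $N_x^D(h)\le2^D$. It is killed by $\Lk_\Sigma$. By Lemma \ref{l-gron} and \eqref{e-up}, we have $N^D(h)\le2^{O(D)}$ on a cube $B_{\sigma+O(D)}(x)$. So (T3) gives a standard $C$ with
\begin{equation}\label{e-loc}
\rho(N^D,B_{\sigma+CD}(x))\le2^{D+1}.
\end{equation}

Only countably many powers of two are comparable to $J^+$. If $D$ is one of them, apply Lemma \ref{l-P} at the level $J^+$ with $j=0$; this is allowed since $\sigma\le\kappa(0)+O(1)$. It shows that \eqref{e-loc} contradicts \eqref{e-top}. Hence $D\prec J^+$.

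By (A2), Lemma \ref{l-R} and overspill, there are $k\geq0$ with $\sigma-k\succ D$ and a nonzero rational subspace $W\subset\Xi_\Sigma$ such that $N^D(W)\le2^{(3/2)D\dim W}$ on $B_k(x)$. (Here $\sigma\succ D$ because $\Ll_D=\Ll$.) By \eqref{e-low}, $W$ is not a submodule. So the vector $v$ representing $W$ has $\emptyset\ne\Sigma(v)\subset\Sigma$, and it is $D$-small on $B_k(x)$.

Since $x$ is not $(\Sigma,2D)$-resonant, \eqref{e-up} gives $\lambda_1(\Xi_\Sigma,\|\cdot\|_x)\ge2^{-O(D)}$. So Lemma \ref{l-close}(2) applies to $v$. The vector $h$ it provides lies in $\Xi_\Sigma$, and makes $x$ $(\Sigma,C'D)$-resonant for all large standard $C'$. This contradicts the maximality of $D$.
\end{proof}

\begin{prop}\label{p-levi}
Almost every $x$ satisfies \textup{(G$_0$)} at the level $J$, and has the following property. Let $J\le D\prec J^+$, and let $v$ be an integer vector which is killed by $\Lr$ and is $D$-small on $B_k(x)$. Then $\Ls_iv=0$ whenever $\sigma_i-k\succ D$.
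\end{prop}

\begin{proof}
By Lemma \ref{l-chain} with $\Sigma=\{i\}$ and \eqref{e-up}, we have $\lambda_1(\Xi_{\{i\}},\|\cdot\|_x)\ge2^{-O(J)}$ for all $i$. So Lemma \ref{l-close} applies to every integer vector killed by $\Lr$. If the stated property failed, part (2) of that lemma would give a set $\Sigma$ with $J_\Sigma=O(D)$ contradicting Lemma \ref{l-chain}.

For (G$_0$), put $V_0=0$ and let $V_{l+1}/V_l$ be the subspace of $\QQ^n/V_l$ killed by $\Lr$. These subspaces are $J$-global. They exhaust $\QQ^n$ by Lemma \ref{l-hull}(4) and Engel's theorem. If $v\in V_{l+1}\smallsetminus V_l$ is an integer vector, then $v\wedge V_l$ is nonzero and killed by $\Lr$. By Lemma \ref{l-close}(1),
\[
2^{-O(J)}\le\|v\wedge V_l\|_x\le2^{O(J)}\|v\|_x .\qedhere
\]
\end{proof}

\section{The radical}\label{s-rad}

We keep the notation of \S\ref{s-levi}. The ideals $\Ln_j$ and the scales $\kappa_j$ are those of the level $J$.

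\begin{prop}\label{p-rad}
Almost every $x$ is $J$-good.
\end{prop}

Descending from the level $T$ to the level $J_0$, we obtain Proposition \ref{p-fixed} from this.

\begin{proof}
We know (G$_0$), and we prove (G$_j$) by descending induction on $j\geq1$. By ($*$) it suffices to treat one $k$ at a time, with $k\ge\kappa_j$ and $\kappa_{j-1}-k\succ J$. Then $\Ln_J(k)=\Ln_j$.

A \emph{module} is a $J$-global subspace of a representation. By Lemma \ref{l-hull} it is $\Ll$-invariant. If $W\subset V$ are modules, then $v\mapsto v\wedge W$ identifies $V/W$ equivariantly with a module. For a module $V$, let $U$ be the submodule killed by $\Ln_j$. We show by induction on $\dim V$ that, for almost every $x$, every integer vector $v\in V$ which is $J$-small on $B_k(x)$ lies in $U$. We may assume that $U\ne V$. Put $B=B_{\kappa_j}(x)$.

\medskip
\emph{Step 1: it suffices to show that $v\wedge U$ is $J$-small on $B$.} Define tame norms on $V$, and then on $V/U$, by
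\[
N'_y(v)^2=\|v\|_y^2+4^{-k}\|Zv\|_y^2,\qquad N_y(v\wedge U)=N'_y(v\wedge U),
\]
where $N'$ is extended to exterior powers. We claim that $\log\rho(N,I)\succ J$. Otherwise there is $W\supsetneq U$ with $N'_y(W)\le2^{O(J)}$ at Lebesgue typical $y$. Then $W$ is $J$-global. Since $N'_y(W)/\|W\|_y$ is at least the operator norm of $2^{-k}Z|_W$, Lemma \ref{l-hull}(1) gives $W\subset U$, which is absurd.

By Lemma \ref{l-P}, it follows that $\log\rho(N,B)\succ J$ for almost every $x$. Now let $v$ be $J$-small on $B_k(x)$. Then $N'_x(v)\le2^{O(J)}$ by (T3), and $N'_x(U)\le2^{O(J)}$ by Lemma \ref{l-gron}. If $v\wedge U$ is $J$-small on $B$, Lemma \ref{l-zero} gives $N(v\wedge U)\le2^{O(J)}$ on $B$. This forces $v\in U$.

\medskip
\emph{Step 2: the case $U\ne0$.} By the induction hypothesis for $V/U$, the vector $v\wedge U$ is killed by $\Ln_j$. By Lemma \ref{l-gron} it is $J$-small on $B$.

\medskip
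\emph{Step 3: the case $U=0$.} Let $W\ne0$ be the submodule of $V$ killed by $\Lr$. As in Step 2, $\bar v=v\wedge W$ is $J$-small on $B$. Choose a standard $C$ such that $\|v\|_x$ and $\|\bar v\|_B$ are at most $2^{CJ}$. Let $e\geq0$ be the least integer with
\[
\|v\|_{B_e(x)}\le2^{CJ+1}.
\]
By (T3), $e\le k+O(J)$. If $e\le\kappa_j+O(J)$, then $v$ is $J$-small on $B$ by (T2), as required. So suppose that
\[
D=\min\{\kappa_{j-1}-e,\ e-\kappa_j,\ J^+\}\succ J .
\]
We show that this puts $x$ in a sparse set.

First, $e$ is within $O(D)$ of one of finitely many fixed regular scales. This follows from (A2) if $D$ is one of the first two terms. If $D=J^+$, then $v$ is killed by $\Lh=\Ln_{J^+}(e)$, since $x$ is $J^+$-good. We have $\kappa(\Lh)\le e+O(J^+)$ by definition, and $e\le\kappa(\Lh)+O(J_0)$ by Lemma \ref{l-gron}. So (A2) applies again.

Second, there is a standard $\epsilon>0$ such that
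\begin{equation}\label{e-sep}
\|w\|_{B_e(x)}>2^{\epsilon D}\quad\text{for every nonzero integer vector }w\in W .
\end{equation}
Otherwise some such $w$ is $D'$-small on $B_e(x)$, with $J\le D'\prec D$. Suppose that $\Ls_i$ lies in the image of $\Ln_j$. Then $\Ln_j\not\subset\Lk_{\{i\}}$, while $\Ln_J(\sigma_i)\subset\Lk_{\{i\}}$. So $\sigma_i\ge\kappa_{j-1}-O(J)$, and $\sigma_i-e\succ D'$. By Proposition \ref{p-levi}, $\Ls_iw=0$. Thus $\Ln_j$ kills $w$, contrary to $U=0$.

Third, by (G$_0$) there is a standard $C_1$ such that at most $2^{C_1J}$ integer vectors $\bar v\in V/W$ have $\|\bar v\|_B\le2^{CJ}$.

Now fix the standard numbers $C$, $C_1$ and $\epsilon$. Let $\epsilon'>0$ be standard and small, and let $C_2$ be standard and large. For integers $e,D$ with $e-\kappa_j\ge D\ge C_2J$, consider all points $z\in I$ such that:
\begin{itemize}
\item \eqref{e-sep} and the bound $2^{C_1J}$ hold with $z$ in place of $x$;
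\item some integer vector $v\in V$ has $\|v\|_z\le2^{CJ}$ and $\|\bar v\|_{B_{\kappa_j}(z)}\le2^{CJ}$, and $e$ is the least integer with $\|v\|_{B_e(z)}\le2^{CJ+1}$.
\end{itemize}
Let $E_{e,D}$ be the union of the cubes $B_e(z)$. This is an internal family.

Let $B'$ be a cube of generation $e-\epsilon'D$. It lies in a single cube of generation $\kappa_j$. By (T2), every $v$ arising from a point of $B'$ has $\|v\|_{B'}\le2^{\epsilon D-1}$. Two such vectors with the same $\bar v$ differ by an element of $W$, so they coincide by \eqref{e-sep}. Hence there are at most $2^{C_1J}$ of them. For each one, $\|v\|$ varies by at least $2^{CJ}$ on a subcube of generation $e-1$. So (T3) gives $\|v\|_{B'}\ge2^{CJ+\epsilon'D-O(1)}$. By (T1), the set where $\|v\|\le2^{CJ+1}$ has relative measure $O(2^{-\alpha\epsilon'D})$ in $B'$.

Therefore $E_{e,D}$ has relative measure at most $2^{-\alpha\epsilon'D/2}$ in $B'$. For a regular scale $\kappa$ and a standard $C_3$, the unions $\bigcup_{|e-\kappa|\le C_3D}E_{e,D}$ thus form a family sparse at $\kappa$. Our point $x$ lies in one of these sets with $D$ infinite. By Lemma \ref{l-avoid}, such points form a null set.
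\end{proof}

\section{Choice of the time}\label{s-time}

By Proposition \ref{p-fixed}, in order to prove \eqref{e-goal} it remains to verify (A1) and (A2) for almost every $t\in[0,T]$. We may assume that $t/T$ is not infinitesimal. Note that $2^{O(J_0)}$ and $\|u_t^{\pm1}\|$ are at most $T^{O(1)}$.

\begin{lemma}\label{l-A1}
\textup{(A1)} holds for almost every $t$. Moreover
\begin{equation}\label{e-height}
\|h\|\le T^{O(1)}\|h\|_I\quad\text{for all }h\in\textstyle\bigwedge\Lg .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be as in \eqref{e-ss}, and fix $y\in I$. Define norms on $V$ by
\[
q_t(v)^2=\|u_t\pi_0\varphi(y)v\|^2+\dist(v,V')^2 .
\]
By (T2), shrinking the cube has weakened the first inequality of \eqref{e-ss} by a factor $2^{o(T)}$. The expansion by $a_t$ outweighs this, so $q_t(v)=O(\|v\|_I)$. The second inequality gives $q_0(v)\ge2^{-O(J_0)}\|v\|$, whence \eqref{e-height}. It also gives $\rho(q,[0,T])\ge2^{-O(J_0)}$. Since $q_t^2$ is a polynomial in $t$, (A1) follows from \eqref{e-km}.
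\end{proof}

\begin{lemma}\label{l-conc}
Let $b_t$ be Euclidean norms and $c_t$ Euclidean seminorms on a lattice of standard rank, for $t$ in an interval. Suppose that their squares are polynomials in $t$ of standard degree, and that $\lambda_1(b_t)\ge2^{-O(J_0)}$ for almost every $t$.
\begin{enumerate}
\item For almost every $t$, the successive minima of $b_t$ agree up to factors $2^{O(J_0)}$ with numbers independent of $t$.
\item For each $J\ge J_0$ there is a finite set $\Theta$ with the following property for almost every $t$: if $h$ is an integer vector with $b_t(h)\le2^{O(J)}$ and $c_t(h)\ne0$, then $\log c_t(h)\in\Theta+O(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e-km}, $\lambda_1(b_t)=2^{O(J_0)}\rho(b)$ for almost every $t$. Applied to the exterior powers of the lattice, this gives (1).

For (2), let $p_t\ge b_t$ be any polynomial family of norms. Let $W$ be a rational subspace of maximal dimension with $\sup_tp_t(W)\le2^{O(J)}$. Then the norms $p_t(h\wedge W)$ on the quotient have $\log\rho\succ J$. By \eqref{e-km}, for almost every $t$ all integer vectors with $p_t(h)\le2^{O(J)}$ lie in $W$.

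Taking $p_t=b_t$, we may assume that the whole lattice has $b_t$-covolume $2^{O(J)}$. We argue by induction on the rank, and may assume $c_t\not\equiv0$. The squared Hilbert--Schmidt norm of $c_t$ with respect to $b_t$ is a ratio of polynomials. So the norm of $c_t$ is $2^{\theta+O(J_0)}$ for almost every $t$, where $\theta$ is a constant.

For $\sigma$ with $\theta-\sigma\succ J$, consider $p_t^2=b_t^2+4^{-\sigma}c_t^2$. The corresponding subspace $W$ is proper. Choose $\sigma$ so that $\dim W$ is maximal; then $W$ also serves for all larger $\sigma$ of this kind. By ($*$), for almost every $t$, every integer vector $h\notin W$ with $b_t(h)\le2^{O(J)}$ has $\log c_t(h)=\theta+O(J)$. Now apply the induction hypothesis to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ld}]
The rank one case was treated in \S\ref{ss-rk1}, and only (A2) remains to be checked. At the level $T$ it holds because $0$ is regular. For $h\in\bigwedge\Lg$ put
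\[
b_{\chi,t}(h)=\|u_t\pi_\chi\varphi h\|_{L^2(I)},\qquad c_{\chi,t}(h)=\|u_t\pi_\chi\varphi(Z\wedge h)\|_{L^2(I)} .
\]
Their squares are polynomials in $t$. Up to standard factors,
\begin{equation}\label{e-max}
\|h\|_I=\max_\chi2^{\chi t}b_{\chi,t}(h),\qquad\|Z\wedge h\|_I=\max_\chi2^{\chi t}c_{\chi,t}(h).
\end{equation}
After the shrinking in \S\ref{s-hull}, the entries of $Z$ are at most $2^{O(J_0)-\sqrt T}$. So by \eqref{e-height}, the terms with $\chi\le0$ in the second maximum are at most $\|h\|_I$.

Let $\mathcal H$ be the set of integer vectors with $\|h\|\le2^{o(T)}$. For any internal seminorm $p$, the standard part of $T^{-1}\log p(h)$ takes finitely many values on $\mathcal H$. Indeed, by Cramer's rule, vectors with distinct finite values are linearly independent. Apply this to $b_{\chi,0}$ and $c_{\chi,0}$. After discarding finitely many values of the standard part of $t/T$, we may restrict $t$ to an interval on which the following holds. For each $h\in\mathcal H$, each term of \eqref{e-max} with $\chi\ne0$ is either exponentially large in $T$ for all $t$, or exponentially small for all $t$.

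Let $W_1$ be spanned by the $h\in\mathcal H$ for which all these terms in the first maximum are small. Let $W_2\subset W_1$ be spanned by those for which all these terms in both maxima are small. By Cramer's rule and \eqref{e-height}, $b_{0,t}(h)$ is comparable to $\|h\|_I$ on $W_1$, and to $\|h\|_I+\|Z\wedge h\|_I$ on $W_2$. An integer vector for which the first (resp.\ second) of these two norms is at most $2^{o(T)}$ lies in $W_1$ (resp.\ $W_2$). By Lemma \ref{l-A1} and \S\ref{ss-lin}, $\lambda_1(b_{0,t})\ge2^{-O(J_0)}$ on $W_1$ for almost every $t$.

Lemma \ref{l-conc}(1), applied to $W_2$, shows that almost all $t$ in our interval have the same critical levels. Let $J\prec T$ be one of them, and let $\Lh$ be $J$-global at time $t$. By \eqref{e-max} and Lemma \ref{l-conc}(2), applied to $W_1$, either $\kappa(\Lh)=O(J)$ or
\[
\kappa(\Lh)=\chi t+\theta+O(J),
\]
where $\chi>0$ and $(\chi,\theta)$ belongs to a finite set independent of $t$. By Lemma \ref{l-reg}, for almost every $t$ each of the numbers $\lfloor\chi t+\theta\rfloor$ is negative or a regular scale. This proves (A2). Hence \eqref{e-goal} holds, which is the desired contradiction.
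\end{proof}

\section{An unstable line}\label{s-ex}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Here $\ll$ and $\asymp$ have their usual meaning, with absolute constants. Let $\mathcal O=\ZZ[\sqrt2]$, with conjugation $\xi\mapsto\xi'$, and let $Q_n=2^{n!}$. For $n\ge3$ choose a unit $\varepsilon_n$ with $|\varepsilon_n'|\asymp Q_n/Q_{n-1}^2$. Put $\gamma_n=\sum_{3\le i\le n}\varepsilon_i/Q_i$, $\beta=\lim\gamma_n$ and $\alpha=\lim\gamma_n'$. For large $n$,
\[
|\beta-\gamma_n|\asymp Q_n^2Q_{n+1}^{-2},\qquad|\alpha-\gamma_n'|\asymp Q_n^{-2}.
\]
Let $x$ be the lattice $\{(\xi-\beta\eta,\eta,\xi'-\alpha\eta',\eta'):\xi,\eta\in\mathcal O\}$, scaled to covolume one. Up to this scaling, the vectors of $f_tu(y)x$ are
\begin{equation}\label{e-vec}
\big(e^t(\xi-\beta\eta),\ \eta+y\eta',\ \xi'-\alpha\eta',\ e^{-t}\eta'\big).
\end{equation}

\emph{Full dimension.} Put $H_n=Q_n/Q_{n-1}^5$. Write $y=(\sqrt2+z)/(\sqrt2-z)$ with $z\in[0,1/3]$. Suppose that for every large $n$ there is a fraction $i/j$ with $1\le j\le H_n$ and $|z-i/j|\le Q_n^{-2}$. Take $\zeta=i+j\sqrt2$, $\eta=Q_n\zeta$ and $\xi=\gamma_n\eta\in\mathcal O$. Then $|\zeta|,|\zeta'|\ll H_n$ and $|\zeta+y\zeta'|\ll H_nQ_n^{-2}$. So the vector \eqref{e-vec} has length $\ll Q_{n-1}^{-1}$ whenever
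\[
Q_n^2Q_{n-1}^{-4}\le e^t\le Q_{n+1}^2Q_n^{-4}.
\]
These intervals cover all large times, so $u(y)x\in\D'$.

Using prime denominators in $[H_n/2,H_n]$, we see that the set of such $z$ contains a Cantor set of the following kind. Each interval of level $n-1$ contains $m_n\asymp Q_{n-1}^{-2}H_n^2/\log H_n$ intervals of level $n$, separated by gaps at least $g_n=H_n^{-2}/2$. By \cite[Example 4.6]{Fa}, its Hausdorff dimension is at least
\[
\liminf_{n\to\infty}\frac{\log m_{n-1}}{-\log(m_ng_n)}=1 .
\]

\emph{Measure zero.} Let $\epsilon$ be small, $y\in[1,2]$ and $Q_n^2\le e^t\le Q_{n+1}/Q_n$. Suppose that a nonzero vector \eqref{e-vec} has length at most $\epsilon$. Then $|\eta|,|\eta'|\ll\epsilon e^t$, so
\[
|\xi-\gamma_n\eta|\ll\epsilon e^{-t},\qquad|\xi'-\gamma_n'\eta'|\ll\epsilon e^tQ_n^{-2}.
\]
The algebraic integer $Q_n(\xi-\gamma_n\eta)$ has norm $\ll\epsilon^2$, so it vanishes. As $Q_n\gamma_n$ is a unit modulo $2$, we get $\eta=Q_n\zeta$ with $0\ne\zeta\in\mathcal O$. The third and second coordinates now give
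\[
|\zeta'|\ll\epsilon Q_n,\qquad|\zeta+y\zeta'|\le\epsilon/Q_n .
\]
Since $|\zeta\zeta'|\geq1$, these imply $|\zeta'|\gg1$ and $|\zeta|\ll|\zeta'|$. There are $\ll R^2$ such $\zeta$ with $|\zeta'|\asymp R$, and each confines $y$ to an interval of length $\ll\epsilon/(Q_nR)$. Summing over dyadic $R$, we find that $y$ lies in a set $Y_n$ of measure $\ll\epsilon^2$, which does not depend on $t$.

The times considered fill a proportion tending to one of $[0,\ln Q_{n+1}]$. So if $u(y)x\in\D$, then $y\in Y_n$ for all large $n$. Such $y$ form a set of measure $\ll\epsilon^2$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{remark}
The constant $c$ of Theorem \ref{t-main} comes from an argument by contradiction, so unlike the bound of \cite{GS} it is not explicit. We do not know its best value. For $\delta=1$ and $G=\SL_2(\RR)$ it cannot exceed $1/2$, see \cite{Kh1}. The necessity of semistability is asserted only for the space of lattices; for a uniform lattice, for instance, no hypothesis on $M$ is needed.
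\end{remark}

\end{document}
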